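\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=0.95in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sS}{\mathsf S}
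\newcommand{\rr}{\mathbf r}
\newcommand{\dd}{\mathfrak d}
\newcommand{\hd}{\mathbin{\nabla}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\Sym}{Sym}

\title[Monoidal Categorification for Star-Shaped Quivers]
{A Short Proof of Monoidal Categorification\\
for Coulomb Branches of Star-Shaped Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the star-shaped quiver with central dimension $n\geq2$ and $r$
one-dimensional outer vertices, one of which is a framing. Liu proved
that the Grothendieck ring of its Koszul-perverse heart is an upper
quantum cluster algebra, that all mutations lift to the heart, and that
the cluster variables generate the ring over $\Z[v^{\pm1}]$ when $n=2$
or $r\leq5$. We give a shorter proof of all these statements. The first
two are deduced from rigidity and three bilinear identities between
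minuscule monopole operators. The proof needs no Whittaker transform,
no geometric construction of exchange sequences, and no theorem on
iterated monoidal mutation.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq2$ and $r\geq1$, and put
\[
 G=GL_n\times(\C^\times)^{r-1},\qquad N=(\C^n)^{\oplus r}.
\]
An element $(g,h_2,\ldots,h_r)$ acts on the $a$th summand by $gh_a^{-1}$,
where $h_1=1$. Let $\cC=\cC_{n,r}$ be the loop-graded category of
Koszul-perverse sheaves on the space of triples $\cR$ of $(G,N)$
\cite{CW26}. Its Grothendieck ring $\cK$ is the quantized $K$-theoretic
Coulomb branch \cite{BFN18}, and the loop shift $\{1\}$ acts on $\cK$ as
multiplication by $v$. A simple object $\sM$ is \emph{real} if $\sM*\sM$
is simple.

Let $\omega_k$ be the $k$th fundamental coweight of $GL_n$, and let
$\gamma_a$ be the central coweight that scales only the $a$th summand of
$N$. For a closed orbit $\Gr_\lambda$ of the affine Grassmannian, let
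$\cO_\lambda$ be the structure sheaf of the classical part of $\cR$ over
$\Gr_\lambda$. Write $Q_k$ for the tautological quotient bundle on
$\Gr_{\omega_k}$, and $\kappa_k=\binom k2$. Liu's initial seed
\cite{Liu26} consists of the simple objects
\begin{equation}\label{eq:objects}
\begin{aligned}
 \mathsf Z_k&=\cO_{\omega_k}[-\kappa_k]\{\kappa_k\},&
 \mathsf U_1&=\cO_{\gamma_1}[-\kappa_n]\{\kappa_n\},&
 \mathsf D&=(\cO_0\otimes\det)[-n]\{n\},\\
 \mathsf Y_k&=(\cO_{\omega_k}\otimes\det Q_k)[-\kappa_k-k]\{\kappa_k\},&
 \mathsf U_a&=\cO_{\gamma_a},&
 \mathsf H_a&=\cO_0\otimes h_a,
\end{aligned}
\end{equation}
for $1\leq k<n$ and $2\leq a\leq r$. The objects $\mathsf D$ and
$\mathsf H_a$ are frozen and the other $2n+r-2$ are mutable. The
compatible pair $(\Lambda_{n,r},\widetilde B_{n,r})$ is written out in
Section~\ref{sec:pair}. Let $\cA_{n,r}\subseteq\cU_{n,r}$ be its quantum
cluster algebra and upper quantum cluster algebra over $\Z[v^{\pm1}]$,
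with the frozen variables inverted. We reprove the two main results of
\cite{Liu26}.

\begin{theoremA}[Liu]
Assume that $n=2$ or $r\leq5$. Matching the initial variables with the
classes of the objects \eqref{eq:objects} gives an isomorphism of
$\Z[v^{\pm1}]$-algebras
\[
 \cA_{n,r}=\cU_{n,r}\xrightarrow{\ \sim\ }K_0(\cC_{n,r}),
\]
which makes $\cC_{n,r}$ a monoidal categorification of $\cA_{n,r}$.
More precisely:
\begin{enumerate}[label=\textup{(\roman*)}]
\item each quantum cluster variable is the class of a real simple object;
\item each quantum cluster monomial is the class of a simple object,
namely the convolution of the corresponding real objects, shifted as the
quantum torus dictates;
\item each mutation of each seed lifts to a short exact sequence in
$\cC_{n,r}$.
\end{enumerate}
\end{theoremA}

\begin{theoremB}[Liu]
For all $n\geq2$ and $r\geq1$ the same matching gives an isomorphism
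$\cU_{n,r}\simeq K_0(\cC_{n,r})$, and \textup{(i)--(iii)} hold.
\end{theoremB}

\subsection{Outline of the proof}

Section~\ref{sec:seeds} reduces Theorem B to finding \emph{enough} seeds
that consist of real simple objects. Relative to such a seed, an element
of the upper cluster algebra expands as a formal sum of simple classes.
The expansion does not change when we move to an adjacent seed of the
same kind, and each seed bounds its support from one side. Suppose that
the duals of the initial objects occur in products of objects from these
seeds. Then the support is bounded from both sides, so the sum is finite
and $\cU_{n,r}=\cK$. A look at the two terms of an exchange relation then
shows that every further mutation produces a simple object.

The required seeds come from three bilinear identities between monopole
operators. Section~\ref{sec:relations} proves them together by a degree
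count in one variable, and Section~\ref{sec:initial} reads them as
exchange relations. This proves Theorem B. It also shows that
$\cA_{n,r}$ contains the minuscule monopole operators dressed by powers
of a determinant. Section~\ref{sec:generation} obtains the other
dressings when $n=2$ or $r\leq5$.

\subsection{Related work}

In \cite{Liu26} the equality $\cU_{n,r}=\cK$ is deduced from the main
theorem of Schrader and Shapiro \cite[Thm.~5.13]{SS19}, after a
comparison of signs and Laurent charts. The first mutations are
constructed geometrically, and later ones by adapting the iteration
theorem of \cite{KKKO18,CW19}. Determinant dressings are placed in
$\cA_{n,r}$ by means of Baxter operators, the Whittaker transform, and a
quasi-homomorphism. We use none of these steps. The results we quote are
the general facts listed in Sections~\ref{sec:prelim} and
\ref{sec:quantum-seeds}.

Several ideas are borrowed, although we include their proofs.
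Lemma~\ref{lem:head} is due to Kang, Kashiwara, Kim, and Oh
\cite{KKKO15,KKKO18}. Proposition~\ref{prop:pointed} adapts results on
quiver Hecke algebras by Kashiwara and Kim \cite{KK19} and by Kashiwara,
Kim, Oh, and Park \cite{KKOP24}. Qin \cite{Qin24} introduced the strategy
of showing that a formal expansion is independent of the seed and then
that it is finite. In Theorem~\ref{thm:criterion} both steps are carried
out with duals, which replace his tropical transformations and his
injective-reachability hypothesis. Identity \eqref{eq:Q} is the quantum
$Q$-system of Di Francesco and Kedem \cite{DFK18}, and the mutation
sequence \eqref{eq:sequence} is the Baxter sequence of \cite{SS19}.
Section~\ref{sec:generation} is Liu's generation argument
\cite[Secs.~7.3--7.5]{Liu26}, with two of its convolution identities
replaced by one ideal membership.

\subsection{Conventions}

We put $q=v^{-1}$. Two elements \emph{$v$-commute} if $xy=v^myx$ for
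some $m\in\Z$. Loop shifts in the targets of morphisms are usually
omitted. The symbol $\mathbf 1_P$ is $1$ if the statement $P$ holds and
$0$ otherwise.

\section{Preliminaries}\label{sec:prelim}

\subsection{The convolution category}

The category $\cC$ is the heart $\mathcal{KP}^\eta_{G,N}$ of \cite{CW26},
where $\eta$ is the scalar cocharacter of $GL_n$ and loop rotation acts
through its double cover. As in \cite{Liu26}, a component on which
$\det$ has valuation $d$ is shifted by $[-c/2]\{c/2\}$ with $c=(n-1)d$.
This makes all degrees integral, and it respects convolution because $c$
is additive. The next three facts are
\cite[Thms.~4.1, 5.1, 6.1, and 7.1]{CW26}.

\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item $\cC$ is a $\C$-linear rigid monoidal abelian category of finite
length, with exact convolution and simple unit $\mathbf 1$. Its simple
objects correspond to the irreducible equivariant vector bundles on the
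orbits $\Gr_\lambda$ and have only scalar endomorphisms. For a closed
orbit, the simple object is a shift of the tensor product of
$\cO_\lambda$ with the bundle.
\item Let $\Phi$ be pushforward from $\cR$ to the vector bundle
$G((t))\times_{G[[t]]}N[[t]]$, followed by derived restriction to the
zero section. Then $\Phi$ is an exact functor from $\cC$ to the regraded
category of perverse coherent sheaves on $\Gr_G$.
\item For nonzero $\sM,\sN$ there are an integer $\Lambda(\sM,\sN)$,
unchanged by loop shifts, and a nonzero morphism
$\rr_{\sM,\sN}\colon\sM*\sN\to\sN*\sM\{\Lambda(\sM,\sN)\}$. They satisfy
the following axioms and their mirror images \cite[Def.~4.1]{CW19}.
\begin{enumerate}[label=(\alph*)]
\item $\dd(\sM,\sN):=\frac12(\Lambda(\sM,\sN)+\Lambda(\sN,\sM))\geq0$.
\item $\Lambda(\sM,\sN_1*\sN_2)\leq\Lambda(\sM,\sN_1)+\Lambda(\sM,\sN_2)$.
If $(\sN_1*\rr_{\sM,\sN_2})\circ(\rr_{\sM,\sN_1}*\sN_2)$ is nonzero, then
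equality holds and this composite is $\rr_{\sM,\sN_1*\sN_2}$.
\item For $f\colon\sN_1\to\sN_2$, the composites
$(f*\sM)\circ\rr_{\sM,\sN_1}$ and $\rr_{\sM,\sN_2}\circ(\sM*f)$ agree if
$\Lambda(\sM,\sN_1)=\Lambda(\sM,\sN_2)$. Otherwise the composite
belonging to the larger of these two integers is zero.
\end{enumerate}
\end{enumerate}
By (c), replacing either argument of $\Lambda$ by a nonzero subquotient
cannot increase it. Together with (b), this gives
\begin{equation}\label{eq:subadd}
 \Lambda(\sL,\sS)\leq\Lambda(\sL,\sM)+\Lambda(\sL,\sN),\qquad
 \Lambda(\sS,\sL)\leq\Lambda(\sM,\sL)+\Lambda(\sN,\sL)
\end{equation}
for every nonzero subquotient $\sS$ of $\sM*\sN$. We quote two more facts.

\begin{enumerate}[label=(C\arabic*),leftmargin=*,start=4]
\item Let $\sM,\sS$ be simple, with at least one of them real. Then
$\sM*\sS$ has a simple head $\sM\hd\sS$, which is the image of
$\rr_{\sM,\sS}$, and a simple socle, which is the image of
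$\rr_{\sS,\sM}$. The following are equivalent: $\sM*\sS$ is simple;
$\dd(\sM,\sS)=0$; the classes $[\sM]$ and $[\sS]$ $v$-commute. In that
case we say that $\sM$ and $\sS$ \emph{commute}, and $\rr_{\sM,\sS}$ is an
isomorphism. See \cite{KKKO15}, \cite[Sec.~4]{CW19}, and
\cite[Cor.~1.4]{CW26}.
\item The line bundle $(\det Q_k)^\ell$ on $\Gr_{\omega_k}$, suitably
shifted, is a real simple perverse coherent sheaf
\cite[Secs.~1--2]{CW19}.
\end{enumerate}

Write $\sM^\vee$ for the dual of $\sM$ with evaluation
$\sM*\sM^\vee\to\mathbf1$.

\begin{lemma}\label{lem:head}
Let $\sM$ be real simple and let $\sS$ be simple.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a simple object $\sL$ commutes with $\sM$, then
$\Lambda(\sL,\sM\hd\sS)=\Lambda(\sL,\sM)+\Lambda(\sL,\sS)$.
\item Each composition factor $\sS'$ of the radical of $\sM*\sS$ has
$\Lambda(\sM,\sS')<\Lambda(\sM,\sS)$.
\item If $\dd(\sM,\sS)>0$, each composition factor $\sS'$ of $\sM*\sS$
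has $\dd(\sM,\sS')<\dd(\sM,\sS)$.
\item The map $\sS\mapsto\sM\hd\sS$ permutes the isomorphism classes of
simple objects, and $\sM\hd\sM^\vee\simeq\mathbf1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f\colon\sM*\sS\to\sM\hd\sS$ be the projection. Under adjunction,
$(f*\sL)\circ(\sM*\rr_{\sL,\sS})$ becomes a nonzero map into $\sS$
followed by a nonzero map out of $\sS$. It is nonzero because $\sS$ is
simple. Since $\rr_{\sL,\sM}$ is invertible, axiom (b) gives
$\Lambda(\sL,\sM*\sS)=\Lambda(\sL,\sM)+\Lambda(\sL,\sS)$ and
$(f*\sL)\circ\rr_{\sL,\sM*\sS}\ne0$. Now apply (c).

(ii) As $\sM*\sM$ is simple, $\rr_{\sM,\sM}$ is a scalar and
$\Lambda(\sM,\sM)=0$. By (b), $\rr_{\sM,\sM*\sS}$ is a multiple of
$\sM*\rr_{\sM,\sS}$. It therefore kills $\sM*\sN$, where $\sN$ is the
radical. By (c), $\Lambda(\sM,\sN)<\Lambda(\sM,\sS)$ if $\sN\ne0$.

(iii) Likewise $\rr_{\sM*\sS,\sM}$ is a multiple of $\sM*\rr_{\sS,\sM}$,
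so (c) gives $\Lambda(\sN',\sM)<\Lambda(\sS,\sM)$ for the quotient $\sN'$
of $\sM*\sS$ by its socle. Since $\sM*\sS$ is not simple, its socle lies
in its radical, and $\sS'$ occurs in $\sN$ or in $\sN'$. Hence one of the
two inequalities \eqref{eq:subadd} with $\sL=\sM$ is strict.

(iv) The object $\sM^\vee$ is real simple, and
$\Hom(\sM*\sS,\sS')=\Hom(\sS,\sM^\vee*\sS')$. So for simple $\sS'$ we
have $\sM\hd\sS\simeq\sS'$ exactly when $\sS$ is the socle of
$\sM^\vee*\sS'$.
\end{proof}

\subsection{The Grothendieck ring}

Let $p_1,\ldots,p_n,p'_2,\ldots,p'_r$ be the coordinate weights of the
diagonal torus of $G$, and put $p'_1=0$, $w_i=ve^{p_i}$, and
$h_a=e^{p'_a}$. Let $\varepsilon_1,\ldots,\varepsilon_n$ be the
coordinate coweights of $GL_n$. The ring of difference operators is the
Ore domain
\[
 \cD=\bigoplus_{\lambda}\Q(v,w,h)\,D_\lambda,\qquad
 D_\lambda e^\mu=q^{2\langle\mu,\lambda\rangle}e^\mu D_\lambda,
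\]
where $\lambda$ runs over the coweights of $G$. For
$I\subseteq\{1,\ldots,n\}$ and $S\subseteq\{1,\ldots,r\}$ put
\[
 D_I=\prod_{i\in I}D_{\varepsilon_i},\quad
 U_S=\prod_{a\in S}D_{\gamma_a},\quad
 \delta_I=\prod_{i\in I,\,j\notin I}(1-w_j/w_i),\quad
 \pi_{S,I}=\prod_{a\in S,\,j\notin I}(1-qh_a/w_j).
\]
We drop the braces from one-element sets. Conjugation by $U_a$ multiplies
$h_a/w_j$ by $q^{-2}$, fixes $h_c/w_j$ for $c\ne a$, and multiplies
$w_j$ by $q^{2\cdot\mathbf1_{a=1}}$. Also $U_1\cdots U_r=D_1\cdots D_n$.

Let $R_0=\Z[v^{\pm1},h_2^{\pm1},\ldots,h_r^{\pm1}]$ and
$R_k=R_0[w_1^{\pm1},\ldots,w_k^{\pm1}]^{\mathfrak S_k}$. For
$0\leq k\leq n$ and a \emph{dressing}
$f\in R_0[w_1^{\pm1},\ldots,w_n^{\pm1}]^{\mathfrak S_k\times\mathfrak S_{n-k}}$,
the minuscule monopole operator is
\begin{equation}\label{eq:monopole}
 M_{k,S}(f)=\sum_{|I|=k}f_I\,\frac{\pi_{S,I}}{\delta_I}\,D_IU_S^{-1}.
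\end{equation}
Here $f_I$ is $f$ with the variables indexed by $I$ in the first $k$
places. We write $M_{k,S,\ell}=M_{k,S}((w_1\cdots w_k)^\ell)$ and
$P_a=M_{0,a,0}$. The extreme cases are
\begin{equation}\label{eq:extreme}
 M_{0,S,\ell}=\prod_{a\in S}P_a,\qquad
 M_{n,S}(f)=f\prod_{a\notin S}U_a.
\end{equation}
The ring $\cK$ is the quantized Coulomb branch \cite[Cor.~1.3]{CW26}, so
the following standard facts apply. We cite them from \cite{SS19}, with
the flavor parameter set to $1$.

\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item The functor $\Phi$ induces a ring homomorphism, and composing it
with torus localization embeds $\cK$ in $\cD^{\mathfrak S_n}$. For
$\lambda=\omega_k-\sum_{a\in S}\gamma_a$, the twist of $\cO_\lambda$ by
the bundle with character $f$ has class $M_{k,S}(f)$. See
\cite[Sec.~5]{BFN18} and \cite[Sec.~2.3]{SS19}.
\item The operators \eqref{eq:monopole} generate $\cK$. See
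\cite[Prop.~2.3]{SS19}, which follows \cite[Prop.~6.8]{BFN18} and
\cite{Wee19}.
\item Let $\lambda$ be maximal in the dominance order among the coweights
that occur in $x\in\cK$. If $\lambda_i=\lambda_j$, then the coefficient of
$D_\lambda$ in $x$ has no pole along any divisor $w_i=q^{2s}w_j$. See
\cite[proof of Prop.~2.7]{SS19}; the only possible poles come from the
tangent weights of the orbit $\Gr_\lambda$.
\end{enumerate}
By (C1) and (K1), if $f$ is an irreducible character of
$GL_k\times GL_{n-k}$, then $M_{k,S}(f)$ is the class of a simple object
up to sign.

\subsection{Leading exponents}

Let $\LL$ be the direct sum of the weight and coweight lattices, with the
unimodular skew form
$(\mu+\lambda,\mu'+\lambda')=\langle\mu,\lambda'\rangle-\langle\mu',\lambda\rangle$.
Order $\LL$ lexicographically. Compare the coweight coordinates first,
starting with those of $\varepsilon_1,\ldots,\varepsilon_n$, and then the
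coordinates of $p_1,\ldots,p_n,p'_2,\ldots,p'_r$.

Given $0\ne x\in\cD$, take the largest $\lambda$ that occurs in $x$, and
replace the numerator and denominator of the coefficient of $D_\lambda$
by their largest terms. The result is a $\Q(v)$-multiple of some
$e^\mu D_\lambda$, and we put $\lead x=\mu+\lambda$. These leading terms
are multiplicative. Hence $\lead(xy)=\lead x+\lead y$, and
\begin{equation}\label{eq:commute}
 xy=v^myx\quad\Longrightarrow\quad m=2(\lead x,\lead y).
\end{equation}
From \eqref{eq:monopole} we read off
\begin{equation}\label{eq:lead}
 \lead M_{k,S,\ell}=\ell(p_1+\cdots+p_k)+\omega_k-\sum_{a\in S}\gamma_a.
\end{equation}

\section{Quantum seeds and monoidal mutation}\label{sec:seeds}

\subsection{Compatible quantum seeds}\label{sec:quantum-seeds}

In this section $\Sigma_0$ is a quantum seed whose variables lie in $\cK$
and have leading exponents that form a basis of $\LL$. We assume that its
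exchange and commutation matrices satisfy
$\widetilde B^{\mathsf T}\Lambda=(2I\ \ 0)$. A \emph{seed} means a seed
obtained from $\Sigma_0$ by mutations in the skew field of $\cD$. Let
$\cT_\Sigma$ be the quantum torus of a seed $\Sigma$ over $\Z[v^{\pm1}]$,
and let $\cU=\bigcap_\Sigma\cT_\Sigma$. We use the following results of
\cite[Secs.~3--5]{BZ05}, applied with the form $\Lambda/2$ and the
parameter $v^2$.

\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item Mutation preserves the identity
$\widetilde B^{\mathsf T}\Lambda=(2I\ \ 0)$ and changes $\Lambda$ by an
integral change of basis.
\item If mutation at $j$ replaces $X_j$ by $X_j'$, then
$\cT_\Sigma\cap\cT_{\mu_j\Sigma}$ is spanned by the elements $yX_j^m$ and
$y(X'_j)^m$, where $m\geq0$ and $y$ is a Laurent monomial in the other
variables.
\item $\cU$ is the intersection of the tori of $\Sigma_0$ and its
neighbours, and it contains all cluster variables.
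\end{enumerate}

A seed is \emph{monoidal} if its variables $X_i$ are the classes of real
simple objects $\sM_i$ and the frozen objects are invertible. For such a
seed put $\alpha_i=\lead X_i$. By \eqref{eq:commute} and (S1), the Gram
matrix of the $\alpha_i$ is the unimodular matrix $\Lambda/2$, so they
form a basis of $\LL$. We may therefore index the based monomials of the
seed by $\LL$, with
\[
 X^{\alpha_i}=X_i,\qquad X^\beta X^{\beta'}=v^{(\beta,\beta')}X^{\beta+\beta'}.
\]
The $j$th column of $\widetilde B$ becomes the vector
$b_j=\sum_ib_{ij}\alpha_i$, which is characterized by
$(b_j,\alpha_i)=\mathbf1_{i=j}$. It does not involve $\alpha_j$. Write
$b_j=b_j^+-b_j^-$, where $b_j^\pm=\sum_i\max(\pm b_{ij},0)\alpha_i$. The
exchange relation is
\begin{equation}\label{eq:exchange}
 X_j'=X^{c_j}+X^{c_j+b_j},\qquad c_j=b_j^--\alpha_j.
\end{equation}

Let $\LL^+$ be the set of vectors whose mutable coordinates are
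nonnegative. For $\nu\in\LL^+$, repeated use of (C4) shows that $X^\nu$
is the class of a simple object $\sM(\nu)$, a shifted convolution of the
$\sM_i$ and the frozen inverses. These objects are real and commute with
each other, and $\Lambda(\sM(\rho),\sM(\nu))=2(\rho,\nu)$. Define a
partial order on $\LL$ by
\[
 \beta\preceq\beta'
 \iff(\rho,\beta)\leq(\rho,\beta')\text{ for all }\rho\in\LL^+
 \iff\beta-\beta'\in\textstyle\sum_j\Z_{\geq0}\,b_j.
\]
Its intervals are finite.

\subsection{Laurent expansions of simple objects}

\begin{proposition}\label{prop:pointed}
Let $\Sigma$ be a monoidal seed and let $\sS$ be simple.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The class $[\sS]$ lies in $\cT_\Sigma$, with coefficients in
$\Z_{\geq0}[v^{\pm1}]$.
\item It has a greatest exponent $g^+(\sS)$ and a least exponent
$g^-(\sS)$ for $\preceq$, and their coefficients are powers of $v$. For
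$\rho\in\LL^+$,
\[
 \Lambda(\sM(\rho),\sS)=2(\rho,g^+(\sS)),\quad
 \dd(\sM(\rho),\sS)=(\rho,g^+(\sS)-g^-(\sS)),\quad
 g^+(\sM(\rho)\hd\sS)=\rho+g^+(\sS).
\]
\item Each of $g^+$ and $g^-$ is a bijection from the simple objects, up
to shift, onto $\LL$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\sS$ commutes with every $\sM_i$. Write
$\lead[\sS]=\beta-\nu$ with $\beta,\nu\in\LL^+$, and choose $u\in\Q(v)$
so that the leading terms cancel in $y=X^\nu[\sS]-uX^\beta$. By
\eqref{eq:commute}, $X_iy=v^{2(\alpha_i,\beta)}yX_i$ for all $i$. If $y$
were nonzero, \eqref{eq:commute} would force $\lead y=\beta$, contrary
to the cancellation. So the simple objects $\sM(\nu)*\sS$ and
$\sM(\beta)$ have proportional classes, and they agree up to shift.

Now let $\sS$ be arbitrary. Passing from $\sS$ to a composition factor of
$\sM_i*\sS$ increases none of the numbers $\dd(\sM_j,\sS)$, by
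\eqref{eq:subadd}. It lowers the $i$th one unless that is zero, by
Lemma~\ref{lem:head}(iii). Together with the first paragraph, this shows
that all composition factors of $\sM(\nu)*\sS$ are shifts of objects
$\sM(\nu+\beta)$ once the coordinates of $\nu$ are large enough. This
proves (i), and the vectors $\beta$ are the exponents of $[\sS]$.

Let $g^+(\sS)$ be the vector $\beta$ belonging to the head.
Lemma~\ref{lem:head}(i) gives the first formula in (ii), and then the
third. By \eqref{eq:subadd}, every exponent $\beta$ satisfies
$2(\rho,\beta)\leq\Lambda(\sM(\rho),\sS)$, so $\beta\preceq g^+(\sS)$.
For the factors of the radical this inequality is strict at $\rho=\nu$,
by Lemma~\ref{lem:head}(ii). Thus only the head contributes to the
exponent $g^+(\sS)$.

The vector $g^+(\sS)$ determines $\sM(\nu)\hd\sS$ up to shift for large
$\nu$, so it determines $\sS$ up to shift by Lemma~\ref{lem:head}(iv).
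Given $\rho,\rho'\in\LL^+$, the same lemma provides $\sS$ with
$\sM(\rho)\hd\sS\simeq\sM(\rho')$, and then $g^+(\sS)=\rho'-\rho$. So
$g^+$ is bijective. The mirror argument, with $\sS*\sM(\nu)$, gives $g^-$
and $\Lambda(\sS,\sM(\rho))=2(g^-(\sS),\rho)$. The formula for $\dd$
follows.
\end{proof}

\begin{lemma}\label{lem:mutation}
Let $\Sigma$ be monoidal, and suppose that $X'_j$ is the class of a
simple object $\sM'$. Then $\sM'$ is real, so $\mu_j\Sigma$ is monoidal.
With $s^\pm=(\alpha_j,b_j^\pm)$, there are exact sequences
\begin{gather*}
 0\to\sM(b_j^+)\{-1\}\to(\sM_j*\sM')\{-s^-\}\to\sM(b_j^-)\to0,\\
 0\to\sM(b_j^-)\{-1\}\to(\sM'*\sM_j)\{s^+\}\to\sM(b_j^+)\to0.
\end{gather*}
\end{lemma}

\begin{proof}
Since $s^+=s^--1$, relation \eqref{eq:exchange} shows that the middle
terms have the stated composition factors. The head of $\sM_j*\sM'$ has
greatest exponent $\alpha_j+c_j=b_j^-$, which gives the first sequence.
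By (C4), head and socle are interchanged in $\sM'*\sM_j$, which gives the
second.

Let $\sS$ be a composition factor of $\sM'*\sM'$. By positivity, its
exponents are among $2c_j$, $2c_j+b_j$, and $2c_j+2b_j$. Suppose that
$g^+(\sS)\ne2c_j$. Then $\dd(\sM_j,\sS)\leq1$, and $\dd(\sM_i,\sS)=0$ for
$i\ne j$. By \eqref{eq:subadd} and Lemma~\ref{lem:head}(iii), the integers
$\dd(\sM_i,\sN)$ all vanish for $\sN=\sM_j\hd\sS$. So $[\sN]$ has a single
term, whose exponent has $\alpha_j$-coordinate $-1$. Choose
$\rho,\rho'\in\LL^+$, not involving $\alpha_j$, with
$\rho+g^+(\sN)=\rho'+c_j$. The objects $\sM(\rho)*\sN$ and
$\sM(\rho')*\sM'$ are simple by (C4) and have the same greatest exponent.
But the class of the first has one term and the class of the second has
two, which contradicts Proposition~\ref{prop:pointed}(iii).

Thus every composition factor of $\sM'*\sM'$ contributes to the
coefficient of $X^{2c_j}$ in $(X'_j)^2$. This coefficient is $1$, so
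there is only one factor.
\end{proof}

\subsection{A criterion for categorification}

Call a seed \emph{reachable} if it is the end of a mutation path from
$\Sigma_0$ all of whose seeds are monoidal.

\begin{theorem}\label{thm:criterion}
Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Sigma_0$ and its neighbours are monoidal;
\item every simple object is, up to shift, a composition factor of a
convolution of objects $\sM(\nu)$ taken from reachable seeds.
\end{enumerate}
Then $\cK=\cU$, and every seed is monoidal.
\end{theorem}

\begin{proof}
We have $\cK\subseteq\cU$ by (a), (S3), and
Proposition~\ref{prop:pointed}(i). Fix $F\in\cU$, and let $\sS$ run over
representatives of the simple objects up to shift.

\emph{Step 1: expansion in one seed.}
Let $\Sigma$ be monoidal. By Proposition~\ref{prop:pointed}, the matrix
that expresses the simple classes in the monomials $X^\beta$ is
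triangular for $\preceq$, with units on the diagonal. As intervals are
finite, it has a triangular inverse. The inverse defines
$\Z[v^{\pm1}]$-linear maps
$\theta^\Sigma_{\sS}\colon\cT_\Sigma\to\Z[v^{\pm1}]$ such that
$\theta^\Sigma_{\sS}(x)$ is the coefficient of $[\sS]$ in $x$ when
$x\in\cK$, and
\begin{equation}\label{eq:triangular}
 \theta^\Sigma_{\sS}(X^\beta)=0\quad\text{unless }g^+(\sS)\preceq\beta.
\end{equation}
No nonzero element is killed by all the $\theta^\Sigma_{\sS}$, as one
sees by taking $g^+(\sS)$ to be a maximal exponent of that element.

\emph{Step 2: $\theta^\Sigma_{\sS}(F)$ is the same for all reachable
seeds.}
Let $\Sigma,\Sigma'$ be adjacent monoidal seeds. By (S2), there is a
monomial $\sN=\sM(\nu)$ in their common objects such that $x=[\sN]F$ lies
in $\cK$. Write $[\sN][\sN^\vee]=1-y$. By Lemma~\ref{lem:head}(i), (ii),
and (iv), each simple class $[\sS']$ in $y$ satisfies
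\[
 \Lambda(\sN,\sS')<\Lambda(\sN,\sN^\vee)=\Lambda(\sN,\mathbf1)=0.
\]
So in either seed, every exponent $\beta$ of $y$ has $(\nu,\beta)<0$. Put
\[
 x_m=[\sN^\vee](1+y+\cdots+y^{m-1})x\in\cK,
 \qquad\text{so that}\qquad F-x_m=[\sN]^{-1}y^mx.
\]
In either seed, the largest value of $(\nu,\beta)$ on the exponents of
$F-x_m$ tends to $-\infty$. For fixed $\sS$ and large $m$,
\eqref{eq:triangular} now shows that $\theta^\Sigma_{\sS}(F)$ and
$\theta^{\Sigma'}_{\sS}(F)$ both equal the coefficient of $[\sS]$ in
$x_m$. We write $\theta_{\sS}(F)$ for the common value.

\emph{Step 3: the set $\mathscr S=\{\sS:\theta_{\sS}(F)\ne0\}$ is finite.}
If $\sL=\sM(\nu)$ comes from a reachable seed, then $\Lambda(\sL,\sS)$ is
bounded above on $\mathscr S$, by \eqref{eq:triangular} and
Proposition~\ref{prop:pointed}(ii) for that seed. By (b) and
\eqref{eq:subadd}, the same holds for every simple $\sL$. Apply this to
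the objects $\sM_i$ of $\Sigma_0$ and to their duals. Since
\[
 0=\Lambda(\mathbf1,\sS)\leq\Lambda(\sM_i,\sS)+\Lambda(\sM_i^\vee,\sS),
\]
each function $\Lambda(\sM_i,\sS)=2(\alpha_i,g^+(\sS))$ is bounded on
$\mathscr S$ from both sides. As $g^+$ is injective, $\mathscr S$ is
finite. Step 1 gives $F=\sum_{\sS}\theta_{\sS}(F)[\sS]$, so $\cK=\cU$.

\emph{Step 4: mutation.}
Let $\Sigma$ be any monoidal seed. The variable $X'_j$ lies in $\cU=\cK$.
Among the simple classes that occur in it, a maximal $g^+$ cannot cancel,
and neither can a minimal $g^-$. Hence each of them satisfies
\[
 c_j+b_j\preceq g^-(\sS)\preceq g^+(\sS)\preceq c_j.
\]
This interval has two elements. By (S2), neither $X^{c_j}$ nor
$X^{c_j+b_j}$ lies in $\cU$, so $[\sS]$ has both terms and
$g^+(\sS)=c_j$. Thus only one $\sS$ occurs, and $X'_j$ is the class of a
shift of it. By Lemma~\ref{lem:mutation} and induction, every seed is
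monoidal.
\end{proof}

\section{Relations between monopole operators}\label{sec:relations}

Fix $S\subseteq\{1,\ldots,r\}$ and write $E_{k,\ell}=M_{k,S,\ell}$. Given
$a\notin S$, write $E'_{k,\ell}=M_{k,S\cup\{a\},\ell}$. If $1\in S$, then
in this section each product $E_{k,\ell}E_{k',\ell'}$ or
$E_{k,\ell}E'_{k',\ell'}$ is understood to be multiplied by
$q^{2k'\ell'}$. This offsets the action of $U_1^{-1}$ on the second
dressing. The exact powers of $q$ will not matter later.

\begin{proposition}\label{prop:relations}
The operators $E_{k,\ell}$ with $\ell\in\{0,1\}$ $v$-commute pairwise.
Moreover,
\begin{align}
 q^{2k}E_{k,\ell+1}E_{k,\ell-1}&=E_{k,\ell}E_{k,\ell}-E_{k+1,\ell}E_{k-1,\ell}
  &&(1\leq k<n,\ \ell\in\Z),\label{eq:Q}\\
 q^{-2k}E_{k,0}E'_{k,1}&=E_{k,1}E'_{k,0}+q^{-3}h_aE_{k-1,1}E'_{k+1,0}
  &&(1\leq k<n),\label{eq:B1}\\
 E_{k,1}E'_{k-1,0}&=q^{2-2k}E_{k-1,0}E'_{k,1}-q^{-1}h_aE_{k-1,1}E'_{k,0}
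  &&(1\leq k\leq n).\label{eq:B2}
\end{align}
\end{proposition}

\begin{proof}
Consider $E_{k,\ell}M_{k',S',\ell'}$, where $S'$ is $S$ or $S\cup\{a\}$,
and put $\epsilon=|S'\setminus S|$. The dominant coweights in this
product have the form
\[
 \lambda(m)=\omega_m+\omega_{k+k'-m}
   -\sum_{c\in S}\gamma_c-\sum_{c\in S'}\gamma_c,\qquad 2m\leq k+k',
\]
and they increase with $m$. Cut $\{1,\ldots,n\}$ into consecutive blocks
$I,J,O$ with $|I|=m$ and $|J|=k+k'-2m$. The terms of coweight
$\lambda(m)$ come from the subsets $I\cup A$ and $I\cup B$ in
\eqref{eq:monopole}, where $J=A\sqcup B$, $|A|=k-m$, and $|B|=k'-m$.
Multiplying them out, we find that the coefficient of $D_{\lambda(m)}$ is
$\Omega_mC_m$, where
\begin{gather*}
 C_m=q^{2m\ell'}\sum_{A,B}
 \frac{\prod_{i\in A}w_i^\ell(1-q^{-1}h_a/w_i)^\epsilon\,\prod_{j\in B}w_j^{\ell'}}
      {\prod_{i\in A,\,j\in B}(1-w_j/w_i)(1-q^2w_i/w_j)},\\
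 \Omega_m=\frac{(w_1\cdots w_m)^{\ell+\ell'}\,\pi_{S,I}
   \prod_{c\in S',\,j\in O}(1-q^{1+2\cdot\mathbf1_{c\in S}}h_c/w_j)}
  {\delta_I\prod_{i\in J,\,j\in O}(1-w_j/w_i)\prod_{i\in I,\,j\in O}(1-q^{-2}w_j/w_i)}.
\end{gather*}
The factor $\Omega_m$ is common to all products in any one of the
asserted identities.

Suppose that an identity fails, and let $m$ be the largest index at which
the corresponding combination $C$ of the sums $C_m$ is nonzero. Poles of
$C$ can lie only along divisors $w_i=q^{2s}w_j$ with $i,j\in J$, and
$\Omega_m$ does not vanish along these. By (K3), applied to the
difference of the two sides, $C$ is a Laurent polynomial.

Regard a summand of $C_m$ as a function of one variable $w=w_i$ with
$i\in J$. If $i\in A$, it is $O(w^{\ell-|B|})$ at infinity and
$O(w^{\ell+|B|-\epsilon})$ at zero. If $i\in B$, it is
$O(w^{\ell'-|A|})$ at infinity and $O(w^{\ell'+|A|})$ at zero. So it is
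bounded at infinity and vanishes at zero whenever
\begin{equation}\label{eq:degree}
 \epsilon-|B|<\ell\leq|B|,\qquad -|A|<\ell'\leq|A|.
\end{equation}
A Laurent polynomial with this behaviour is zero. It remains to show, for
each $m$, that either $C=0$ by inspection or \eqref{eq:degree} holds for
all products in the identity.

For the commutation statement, the two orders give the same monomial
$C_m$ up to a power of $q$ at $m=\min(k,k')$. This fixes the commutation
constant. For smaller $m$ both $A$ and $B$ are nonempty, and
\eqref{eq:degree} holds because $\epsilon=0$ and $\ell,\ell'\in\{0,1\}$.

In \eqref{eq:Q}, a change of $\ell$ multiplies the three sums $C_m$ by
the same monomial, so we may take $\ell=0$ there. Suppose that $|J|\geq3$
in one of \eqref{eq:Q}--\eqref{eq:B2}. Then $A$ and $B$ are nonempty,
since $|k-k'|\leq2$. So \eqref{eq:degree} can fail only if
$(\ell,\epsilon,|B|)=(0,1,1)$ or $(\ell',|A|)=(-1,1)$. The products with
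$(\ell,\epsilon)=(0,1)$ have $k\leq k'$, whence $|B|\geq2$. The product
with $\ell'=-1$ has $k=k'$, whence $|A|\geq2$. Thus \eqref{eq:degree}
holds.

If $|J|=0$, then \eqref{eq:Q} and \eqref{eq:B1} reduce to $1=1$. If
$|J|=1$, then \eqref{eq:B2} reduces to
$w(1-q^{-1}h_a/w)=w-q^{-1}h_a$. If $|J|=2$, then \eqref{eq:Q} and
\eqref{eq:B1} reduce to
\[
 \Sym\frac{q^2w/w'-1}{(1-w'/w)(1-q^2w/w')}=-1,\qquad
 \Sym\frac{(q^{-2}w'-w)(1-q^{-1}h_a/w)}{(1-w'/w)(1-q^2w/w')}=q^{-3}h_a,
\]
where $\Sym$ sums over the two orders of $w,w'$. Both are immediate once
the factor $1-q^2w/w'$ is cancelled.
\end{proof}

\section{The initial monoidal seed and its mutations}\label{sec:initial}

\subsection{The compatible pair}\label{sec:pair}

By (K1), the objects \eqref{eq:objects} have classes
\begin{equation}\label{eq:classes}
\begin{aligned}
 [\mathsf Z_k]&=(-v)^{\kappa_k}M_{k,\varnothing,0},&
 [\mathsf U_1]&=(-v)^{\kappa_n}U_1,&
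 [\mathsf D]&=(-1)^nw_1\cdots w_n,\\
 [\mathsf Y_k]&=(-v)^{\kappa_k-k}M_{k,\varnothing,1},&
 [\mathsf U_a]&=U_a,&
 [\mathsf H_a]&=h_a.
\end{aligned}
\end{equation}
They $v$-commute, by Proposition~\ref{prop:relations} for the first
column and by inspection for the other pairs. By \eqref{eq:lead} and the
relation $\sum_a\gamma_a=\omega_n$, their leading exponents $\alpha_i$
form a basis of $\LL$. In particular their monomials are linearly
independent, and they generate a quantum torus with commutation matrix
$\Lambda_{n,r}=2((\alpha_i,\alpha_j))$. Let the columns of
$\widetilde B_{n,r}$ be the coordinates in this basis of
\[
 b_{\mathsf U_a}=p_n-p'_a,\qquad
 b_{\mathsf Y_k}=\varepsilon_{k+1}-\varepsilon_k,\qquad
 b_{\mathsf Z_k}=p_k-p_{k+1}+\varepsilon_k-\varepsilon_{k+1}.
\]
Then $(b_j,\alpha_i)=\mathbf1_{i=j}$, as the table \eqref{eq:table} below
shows. This is the compatible pair of \cite[Sec.~5.2]{Liu26}. From now on
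$\Sigma_0$ is this seed, so that $\cA_{n,r}$ and $\cU_{n,r}$ are realized
inside the skew field of $\cD$.

\begin{lemma}\label{lem:initial}
The seed $\Sigma_0$ is monoidal.
\end{lemma}

\begin{proof}
The frozen objects are inverted by the opposite characters. Let $\sM$ be
an initial object. Its coweight pairs nonnegatively with all weights of
$N$, so $\Phi(\sM)$ is a shifted line bundle on $\Gr_{\omega_k}$ or on a
point orbit. By (C5) in the first case, and trivially in the second,
$[\Phi(\sM*\sM)]=[\Phi(\sM)]^2$ is a simple class up to sign. The functor
$\Phi$ is exact, and it kills no nonzero object because it is injective
on $K_0$. So $\sM*\sM$ has length one.
\end{proof}

\subsection{Normalization and signs}

Write $x\doteq y$ if $x$ is $y$ times a frozen Laurent monomial and an
element of $\pm v^\Z$. The next lemma lets us disregard all such factors.

\begin{lemma}\label{lem:recognize}
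Let $\Sigma$ be a monoidal seed, $j$ a mutable index, and $y$ one of the
operators $M_{k,S,\ell}$. Suppose that $X_jy$ or $yX_j$ equals
$uX^\beta+u'X^{\beta'}$ with $u,u'\in\pm v^\Z$. Suppose also that
$\beta,\beta'\in\LL^+$ involve no common mutable $\alpha_i$, and that
$\beta-\beta'=\pm b_j$. Then $X_j'\doteq y$, and $\mu_j\Sigma$ is
monoidal.
\end{lemma}

\begin{proof}
We use an explicit form of the usual bar involution. There is an
anti-automorphism $x\mapsto\overline x$ of $\cD$ that inverts $q$, fixes
$w_i$, $h_a$, and $U_2,\ldots,U_r$, and sends $D_i$ to
$\delta_i^{-1}D_i\delta_i$. Indeed, the identity
\[
 \frac{1-q^{-2}w_j/w_i}{1-w_j/w_i}\cdot\frac{1-w_i/w_j}{1-q^2w_i/w_j}=q^{-2}
\]
shows that the images of the $D_i$ commute. It also gives
$\overline{\delta_I^{-1}D_I}=q^{-2\kappa_k}\delta_I^{-1}D_I$ for $|I|=k$,
and hence $\overline{U_1}=q^{-2\kappa_n}U_1$. Since
$D_IU_S^{-1}\,\overline{\pi_{S,I}}=\pi_{S,I}D_IU_S^{-1}$, we get
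\[
 \overline{M_{k,S,\ell}}\in v^\Z M_{k,S,\ell},\qquad
 \overline{M_{k,\varnothing,\ell}}=v^{2\kappa_k-2k\ell}M_{k,\varnothing,\ell}.
\]
So the classes \eqref{eq:classes} are bar-invariant. By induction on
mutations, so are the based monomials of every seed.

The hypotheses give $\{\beta,\beta'\}=\{b_j^++\zeta,\,b_j^-+\zeta\}$ for
some frozen vector $\zeta$. For one choice of sign, $y'=\pm X^{-\zeta}y$
is the class of a simple object, and it has the form
$u_1X^{c_j}+u_2X^{c_j+b_j}$ with $u_1,u_2\in\pm v^\Z$. Both signs are
positive by Proposition~\ref{prop:pointed}(i). As $y$ $v$-commutes with
the frozen variables, $\overline{y'}\in v^\Z y'$, which forces $u_1=u_2$.
Thus $X'_j$ is the class of a simple object, and
Lemma~\ref{lem:mutation} applies.
\end{proof}

\subsection{Mutation sequences}

\begin{proposition}\label{prop:reach}
The neighbours of $\Sigma_0$ are monoidal. For every $S$ and every
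$\ell\in\Z$ there is a reachable seed $\Sigma_{S,\ell}$ whose mutable
variables are, up to $\doteq$,
\[
 P_c\ \ (c\in S),\qquad U_c\ \ (c\notin S),\qquad
 M_{k,S,\ell},\ M_{k,S,\ell+1}\ \ (1\leq k<n).
\]
In particular, every $M_{k,S,\ell}$ with $0\leq k\leq n$ is, up to
$\doteq$, a cluster monomial of a reachable seed.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:recognize} to \eqref{eq:Q}--\eqref{eq:B2}, each
time exchanging the two factors on the left. Let $b$ be the difference of
the leading exponents of the two terms on the right. It pairs to zero
with the frozen vectors, and \eqref{eq:lead} gives, for $0\leq i\leq n$,
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
 \text{relation}&b&(b,\lead M_{i,T,\ell'})\\ \hline
 \eqref{eq:Q}&\ell(p_k-p_{k+1})+\varepsilon_k-\varepsilon_{k+1}
   &(\ell-\ell')\mathbf1_{i=k}\\
 \eqref{eq:B1}&p_k-p'_a+\varepsilon_k-\varepsilon_{k+1}
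   &\mathbf1_{i\geq k}-\mathbf1_{a\in T}-\ell'\mathbf1_{i=k}\\
 \eqref{eq:B2}&p_k-p'_a&\mathbf1_{i\geq k}-\mathbf1_{a\in T}
\end{array}
\end{equation}
By \eqref{eq:extreme}, this covers $P_c$ and $U_c$ as well. We have
$b=\pm b_j$ as soon as $b$ pairs to $\pm1$ with the variable being
replaced and to zero with the others.

Take $\Sigma_{\varnothing,0}=\Sigma_0$. Given $\Sigma_{S,0}$ and
$a\notin S$, make the replacements
\begin{equation}\label{eq:sequence}
 U_a\mapsto E'_{n-1,0},\quad E_{n-1,0}\mapsto E'_{n-1,1},\quad
 E_{n-1,1}\mapsto E'_{n-2,0},\quad\ldots,\quad
 E_{1,0}\mapsto E'_{1,1},\quad E_{1,1}\mapsto P_a,
\end{equation}
using \eqref{eq:B2} and \eqref{eq:B1} alternately. In the first step we
cancel $\prod_{c\notin S\cup\{a\}}U_c$ from \eqref{eq:B2}, and in the
last step we cancel $\prod_{c\in S}P_c$. Apart from the $P_c$ and $U_c$
with $c\ne a$, the mutable variables that stay fixed in a step are
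\[
\begin{array}{lll}
 \text{for \eqref{eq:B2}:}&E_{i,0},E_{i,1}\ \ (1\leq i<k),
   &E'_{i,0},E'_{i,1}\ \ (k\leq i<n);\\[2pt]
 \text{for \eqref{eq:B1}:}&E_{i,0},E_{i,1}\ \ (1\leq i<k),
   &E_{k,1},\ E'_{k,0},\quad E'_{i,0},E'_{i,1}\ \ (k<i<n).
\end{array}
\]
The two terms on the right are monomials in the fixed variables, with no
common mutable factor. By \eqref{eq:table}, $b$ pairs to zero with every
fixed variable and to $1$ with the replaced one. So
Lemma~\ref{lem:recognize} applies at each step, and we arrive at
$\Sigma_{S\cup\{a\},0}$.

Next consider a monoidal seed whose mutable variables are the $P_c$
$(c\in S)$, the $U_c$ $(c\notin S)$, and, for each $1\leq i<n$, the
operator $E_{i,\ell}$ and one of $E_{i,\ell\pm1}$. By \eqref{eq:extreme}
and the first row of \eqref{eq:table}, Lemma~\ref{lem:recognize} applies
to \eqref{eq:Q} and interchanges $E_{k,\ell-1}$ and $E_{k,\ell+1}$. Doing
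this for every $k$ leads from $\Sigma_{S,\ell-1}$ to $\Sigma_{S,\ell}$,
or back. This produces all the seeds $\Sigma_{S,\ell}$.

Finally, each mutation of $\Sigma_0$ is either the first step of
\eqref{eq:sequence} or an instance of \eqref{eq:Q} with $\ell\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Hypothesis (a) of Theorem~\ref{thm:criterion} is given by
Lemma~\ref{lem:initial} and Proposition~\ref{prop:reach}. For (b), let
$\cK'$ be the span of the simple classes that have the property stated
there. It is a subring of $\cK$, and it contains every simple class that
occurs in one of its elements. By Proposition~\ref{prop:reach}, it
contains all $M_{k,S,\ell}$ and all frozen monomials.

The simple classes in $U_1P_1=\prod_i(1-q^{-1}w_i^{-1})$ are, up to
$\pm v^\Z$, the elementary symmetric functions of the $w_i^{-1}$. Hence
$R_n\subseteq\cK'$. Every irreducible character $f$ of
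$GL_k\times GL_{n-k}$ occurs in the restriction of some character $f'$ of
$GL_n$. So $M_{k,S}(f)$ occurs in $f'M_{k,S,0}=M_{k,S}(f')$, and it lies
in $\cK'$. By (K2), $\cK'=\cK$, which is (b).

Theorem~\ref{thm:criterion} now shows that $\cU_{n,r}=\cK$ and that every
seed is monoidal. This is (i). The objects $\sM(\nu)$ give (ii), and
Lemma~\ref{lem:mutation} gives (iii).
\end{proof}

\section{Integral generation}\label{sec:generation}

Write $\cA=\cA_{n,r}$ and $e_k=w_1\cdots w_k$. By
Proposition~\ref{prop:reach},
\begin{equation}\label{eq:det}
 M_{k,S}(f)\in\cA\qquad\text{for all }f\in R_0[e_k^{\pm1}].
\end{equation}
Following Liu, we add to these dressings an ideal of $R_k$. Put
$\chi(z)=\prod_{i\leq k}(z-w_i)$ and $F_T(z)=\prod_{c\in T}(z-qh_c)$.

\begin{lemma}\label{lem:ideal}
Let $2\leq k\leq n$. Let $T=S\setminus\{a\}$ for some $a\in S$, or let
$T=S=\varnothing$. Suppose that $\cA$ contains $M_{k-1,S}(R_{k-1})$ and
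$M_{k-1,T}(R_{k-1})$. Then $\cA$ contains $M_{k,S}(\mathfrak a)$ for an
ideal $\mathfrak a\subseteq R_k$ modulo which $\chi$ divides $F_T$.
\end{lemma}

\begin{proof}
Put $\psi(z)=1-qh_a/z$, or $\psi=1$ if $S$ is empty. For
$\varphi\in R_{k-1}[z^{\pm1}]$ define
\[
 \Theta(\varphi)=\sum_{|J|=k-1}\ \sum_{i=1}^n
 \frac{\varphi_J(z_{J,i})\,\pi_{S,J}}
      {\psi(z_{J,i})\,\delta_J\,(D_J\delta_iD_J^{-1})}\,D_JD_iU_S^{-1},
 \qquad z_{J,i}=q^{2\cdot\mathbf1_{i\in J}}w_i.
\]
For $f\in R_{k-1}$ and $m\in\Z$, multiplying out \eqref{eq:monopole}
gives, up to powers of $q$,
\[
 M_{k-1,S}(f)\,M_{1,\varnothing,m}=\Theta(fz^m\psi),\qquad
 M_{k-1,T}(f)\,M_{1,a,m}
   =\Theta\Bigl(fz^m\prod_{j<k}(1-q^{-1}h_a/w_j)\Bigr).
\]
The second formula is used only when $S\ne\varnothing$. So $\Theta$ maps
the ideal generated by $\psi$ and $\prod_{j<k}(1-q^{-1}h_a/w_j)$ into
$\cA$; when $S$ is empty, it maps the whole ring into $\cA$. This ideal
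contains
\[
 \xi=\prod_{j<k}(1-q^2w_j/z),
\]
because setting $z=qh_a$ turns $\xi$ into a unit times the second
generator.

In $\Theta(\xi\varphi)$ the terms with $i\in J$ vanish. For $i\notin J$
and $I=J\cup\{i\}$ we have
\[
 \delta_J\,(D_J\delta_iD_J^{-1})=\delta_I\,\xi_J(w_i)\prod_{j\in J}(1-w_i/w_j),
 \qquad
 \frac{\pi_{S,J}}{\psi(w_i)}=\pi_{S,I}\,w_i^{-|T|}F_T(w_i).
\]
Given $f\in R_k$ and $m\geq0$, take
$\varphi=(-1)^{k-1}e_{k-1}^{-1}z^{m+|T|}f(w_1,\ldots,w_{k-1},z)$. Then
\[
 \Theta(\xi\varphi)=M_{k,S}(fH_m),\qquad
 H_m=\sum_{i=1}^k\frac{w_i^mF_T(w_i)}{\chi'(w_i)}.
\]
By the residue theorem, $H_m$ is the coefficient of $z^{-m-1}$ in the
expansion of $F_T/\chi$ at infinity. Let $\mathfrak a$ be the ideal
generated by the $H_m$. Modulo $\mathfrak a$, this expansion is a
polynomial.
\end{proof}

\begin{proposition}\label{prop:dressings}
If $k\leq2$ or $|S|\leq5$, then $M_{k,S}(R_k)\subseteq\cA$.
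\end{proposition}

\begin{proof}
We use induction on $k+|S|$. The case $k\leq1$ is \eqref{eq:det}. For
$k\geq2$ it suffices, by \eqref{eq:det}, to find an ideal $\mathfrak a$
with $M_{k,S}(\mathfrak a)\subseteq\cA$ such that the coefficients of
$\chi$ lie in $R_0[e_k^{\pm1}]+\mathfrak a$.

Suppose that $k=2$ and $a\in S$. For $f\in R_2$,
\[
 M_{2,S\setminus\{a\}}(f)\,P_a=M_{2,S}\bigl(fe_2^{-1}\chi(q^{-1}h_a)\bigr).
\]
So we may take $\mathfrak a=(\chi(q^{-1}h_a))$, modulo which
$w_1+w_2=q^{-1}h_a+qh_a^{-1}e_2$.

In all other cases we take the ideal of Lemma~\ref{lem:ideal}, and we
have $|T|\leq k+1$. If $R_k/\mathfrak a$ is nonzero, then $F_T=\chi\tau$
over this ring, with $\tau$ monic of degree at most one. The constant
term $\tau(0)=(-1)^kF_T(0)e_k^{-1}$ lies in the image of
$R_0[e_k^{\pm1}]$. Hence so do the coefficients of $\chi=F_T/\tau$.
\end{proof}

\section{Monoidal categorification}

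\begin{proof}[Proof of Theorem A]
If $n=2$ or $r\leq5$, then Proposition~\ref{prop:dressings} applies to
all $k$ and $S$. For $k=n$ and $S=\{1,\ldots,r\}$ it gives
$R_n\subseteq\cA$, by \eqref{eq:extreme}. Every dressing is a sum of
products $f'f$ with $f'\in R_n$ and $f\in R_k$. To see this, divide
$\prod_{i\leq n}(z-w_i)$ by $\chi(z)$, and note that
$(w_{k+1}\cdots w_n)^{-1}=e_k/e_n$. Since $M_{k,S}(f'f)=f'M_{k,S}(f)$,
the algebra $\cA$ contains all the generators in (K2). With (S3) and
Theorem B we obtain
\[
 \cK\subseteq\cA_{n,r}\subseteq\cU_{n,r}=\cK.
\]
Statements (i)--(iii) are part of Theorem B.
\end{proof}

As in \cite{Liu26}, the restriction on $(n,r)$ is needed only for the
dressings in Proposition~\ref{prop:dressings}. We do not decide whether
$\cA_{n,r}=\cU_{n,r}$ when $n\geq3$ and $r\geq6$.

\end{document}
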